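\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\K{\mathcal K}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\bn{\mathbf n}
\def\bk{\mathbf k}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\supp{\operatorname{supp}}
\def\opt{\operatorname{opt}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Sobolev inequalities on connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sobolev inequalities of any order between arbitrary rearrangement-invariant norms are characterized on every noncompact connected Lie group, and their optimal target spaces are determined. Each such inequality is shown to be equivalent to two one-dimensional inequalities, a local one and one at infinity. The latter takes one of four forms, according to the growth, the amenability and the unimodularity of the group. In general, it is not the inequality suggested by the isoperimetric profile. On groups of polynomial growth it involves a dimension at infinity that may increase with the order of differentiation. The exact range of exponents in the inequalities between Lebesgue norms is obtained as an application.
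\end{abstract}

\maketitle

\section{Introduction}

The integrability that a compactly supported function inherits from its derivatives is dictated by the geometry of the ambient space, at both small and large scales. On a noncompact connected Lie group $G$ the two scales may look quite different. Let $G$ be equipped with a left Haar measure and with left-invariant vector fields $Z_1,\dots,Z_n$ generating its Lie algebra, and let $\nabla^m u$ be the collection of all derivatives $Z_{i_1}\cdots Z_{i_m}u$. Suppose, to begin with, that a ball of radius $r$ has measure of order $r^d$ for small $r$, and of order $r^D$ for large $r$. Consider the inequality
\begin{equation}\label{pq}
\|u\|_{L^q(G)}\le C\|\nabla^m u\|_{L^p(G)}\qquad\text{for } u\in C_c^\infty(G),
\end{equation}
where $1\le p,q<\infty$. By a theorem of Varopoulos \cite{VSC}, the condition
\begin{equation}\label{naive}
\frac mD\le \frac1p-\frac1q\le \frac md
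\end{equation}
is necessary and sufficient for \eqref{pq} when $m=1$. By iteration, it is sufficient for every $m$.

Necessity fails, however, for $m\ge2$. The universal cover of the group of plane motions is $\R^3$, with the vector fields
$$
Z_1=\cos x_3\,\partial_1+\sin x_3\,\partial_2,\qquad Z_2=-\sin x_3\,\partial_1+\cos x_3\,\partial_2,\qquad Z_3=\partial_3 .
$$
Here $d=D=3$, so that \eqref{naive}, with $m=2$, reads $\frac1p-\frac1q=\frac23$. Yet $Z_1$ and $Z_2$ are commutators, whence $\nabla^2u$ controls $\partial_1u$ and $\partial_2u$. The correct range turns out to be $\frac25\le\frac1p-\frac1q\le\frac23$.

Groups of exponential growth raise a different difficulty. If such a group is amenable and unimodular, then \eqref{pq} holds for all $q>p$ close to $p$, but not for $q=p$. The sharp behavior at infinity cannot be expressed by a Lebesgue norm.

Both facts are instances of the results below, which settle the problem of characterizing the inequality
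\begin{equation}\label{XY}
\|u\|_{Y(G)}\le C\|\nabla^m u\|_{X(G)}\qquad\text{for } u\in C_c^\infty(G),
\end{equation}
and of finding the smallest space $Y(G)$ in it. No restriction is imposed on the noncompact connected Lie group $G$, on the order $m$, or on the rearrangement-invariant spaces $X(G)$ and $Y(G)$.

On domains of finite measure the corresponding problem is solved in \cite{KP,CPS}, and in \cite{Fr} for H\"ormander vector fields. On $\R^n$, it is solved in \cite{ACPS} for the full Sobolev norm, and in \cite{Mi1} in the form \eqref{XY}. Powers of the Laplacian on the hyperbolic space are treated in \cite{Mi2}. On general Lie groups, the sharp results that we know of concern isoperimetric profiles and their $L^p$ versions \cite{CSC,Pi,Te}, which yield first-order rearrangement inequalities \cite{MM}, and potential spaces built upon $L^p$ \cite{VSC,BPTV}. That higher-order derivatives need not scale with the distance on groups of polynomial growth is known from the study of Riesz transforms \cite{ERS} and of heat kernels of higher-order operators \cite{Du,ER}.

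Our starting point is the idea of Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS} that a Sobolev embedding on a space of infinite measure splits into a local inequality and an inequality at infinity. As in that paper, functions are cut at a level whose level set has measure at most one, and the resulting non-homogeneous first-order inequality is iterated. In \cite{ACPS} the condition at infinity is a plain inclusion, since the norm of $u$ appears on the right-hand side. In \eqref{XY} it has to come from the structure of $G$, and most of our work goes into identifying it. The outcome is the reduction principle of Theorem \ref{T:red}. The optimal target is described in Theorem \ref{T:opt}.

In \cite{CPS} higher-order inequalities are derived from the isoperimetric profile. On Lie groups this does not give sharp results, for three separate reasons. For polynomial growth, $D$ must be replaced with an integer $D_m\ge D$ that depends on $m$. For amenable unimodular groups of exponential growth, the isoperimetric Hardy operator may lose a logarithm even when $m=1$. Finally, the remaining groups all have a linear profile at infinity, but inequalities of order $m\ge2$ distinguish the amenable ones from the others.

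The general results are specialized to Lebesgue norms in Theorem \ref{T:pq}, which gives the exact range of exponents in \eqref{pq}, and in Theorem \ref{T:Lp}, where the optimal rearrangement-invariant target is computed in the subcritical range.

\section{Background}\label{S:back}

We write $\lesssim$ and $\simeq$ for inequality and equivalence up to positive multiplicative constants. The non-increasing rearrangement of a function $u$ is denoted by $u^*$, and $u^{**}(s)=\frac1s\int_0^su^*$. \emph{Rearrangement-invariant function norms} $\|\cdot\|_X$ on $(0,\infty)$ are understood as in \cite{BS}; in particular, they have the Fatou property. We set $\|u\|_{X(G)}=\|u^*\|_X$, and usually drop $G$ from the notation. The associate space $X'$ satisfies $X''=X$, and $X\to Y$ if and only if $Y'\to X'$, the arrow denoting a continuous embedding. Recall that $u^{**}\le v^{**}$ implies $\|u\|_X\le\|v\|_X$, and that $\|f(\cdot/\lambda)\|_X\le\max\{1,\lambda\}\|f\|_X$. A linear operator of norm at most $C$ on $L^1$ and on $L^\infty$ has norm at most $C$ on $X$.

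Let $\mathcal S$ be the set of finite sums
\begin{equation}\label{step}
f=\sum_i c_i\chi_{(0,t_i)},\qquad c_i,t_i>0 .
\end{equation}
Non-increasing functions on $(0,\infty)$ are taken nonnegative and right-continuous. Each of them is then an increasing pointwise limit of functions from $\mathcal S$.

Let $\mathcal C$ be the class of continuous concave functions $\phi:[0,\infty)\to[0,\infty)$ that vanish at $0$ and only there. Every $\phi\in\mathcal C$ defines the rearrangement-invariant \emph{Lorentz norm}
$$
\|u\|_\phi=\int_0^\infty u^*(s)\phi'(s)\,ds=\int_0^\infty\phi\big(|\{|u|>\lambda\}|\big)\,d\lambda ,
$$
which is additive and monotone with respect to $\phi$. The class $\mathcal C$ is closed under minima and weighted geometric means. If $\Psi(t)\geq 0$ is non-decreasing and $\Psi(t)/t$ is non-increasing, then the least concave majorant of $\Psi$ does not exceed $2\Psi$.

Throughout, $G$ is a noncompact connected Lie group. Its Lie algebra $\g$ is identified with the left-invariant vector fields, and $\g^{(1)}=\g$, $\g^{(i+1)}=[\g,\g^{(i)}]$. The left Haar measure of a set $E$ is $|E|$, and the modular function is given by $|Eh|=\Delta(h)|E|$. We set
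$$
\pi(h)u(x)=u(xh),\qquad \pi(\eta)u(x)=\int_Gu(xh)\eta(h)\,dh
$$
for $h\in G$ and $\eta\in C_c^\infty(G)$. The norm of $\pi(h)$ on any rearrangement-invariant space is at most $\max\{1,1/\Delta(h)\}$.

We fix generators $Z_1,\dots,Z_n$ of $\g$. For $I=(i_1,\dots,i_m)$ we write $|I|=m$ and $Z_I=Z_{i_1}\cdots Z_{i_m}$, and we let $|\nabla^mu|=\sum_{|I|=m}|Z_Iu|$. We denote by $|x|$ the infimum of the times needed to join the identity to $x$ by a path with velocity $\sum a_iZ_i$, where $|a_i|\le1$. Let $\mathcal B_r=\{|x|<r\}$ and $V(r)=|\mathcal B_r|$. If $\g_i$ is the span of the brackets of length at most $i$ of the generators, and $\g_0=\{0\}$, then
$$
V(r)\simeq r^d\quad\text{for } r\le1,\qquad\text{where}\quad d=\sum_{i\ge1}i\dim(\g_i/\g_{i-1}).
$$
For large $r$, either $V(r)\simeq r^D$ for some $D\in\N$, or $\log V(r)\simeq r$. In the former case $G$ is amenable and unimodular. See \cite{Gu,VSC} for these facts. Thus $G$ is of exactly one of the following types:
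\begin{itemize}
\item[I.] polynomial growth;
\item[II.] exponential growth, amenable and unimodular;
\item[III.] amenable and not unimodular;
\item[IV.] not amenable.
\end{itemize}
A connected Lie group is amenable if and only if its quotient by the radical is compact. By Reiter's criterion, a unimodular group $H$ that is not amenable contains a compact set $\mathcal Q$ such that
\begin{equation}\label{reiter}
\|v\|_{L^1(H)}\le C\sup_{h\in\mathcal Q}\|\pi(h)v-v\|_{L^1(H)}\qquad\text{for } 0\le v\in L^1(H).
\end{equation}
Both results can be found in \cite{Pa}.

Suppose now that $G$ is of type I. A theorem of Losert \cite{Lo} (see also \cite[Theorem 3.16]{TT}) provides a simply connected nilpotent Lie group $N$, a compact group $K$ acting faithfully on $N$ by automorphisms, and a proper continuous homomorphism
$$
\iota:G\to L=N\rtimes K
$$
such that $L/\iota(G)$ is compact and $N\iota(G)$ is dense in $L$. We write $\iota(x)=\bn(x)\bk(x)$, with $\bn(x)\in N$ and $\bk(x)\in K$. The homomorphism $\bk$ has dense image, so that $K$ is a connected Lie group. The Lie algebra of $N$ splits as
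$$
\n=\mathfrak a\oplus\mathfrak b,
$$
where $\mathfrak a$ consists of the vectors fixed by $K$, and $\mathfrak b=[\mathfrak k,\n]$ is its $K$-invariant complement. The groups $G$ and $N$ have the same growth, and hence $D=\sum_{i\ge1}\dim\n^{(i)}$ by \cite{Gu}.

\section{Main results}\label{S:main}

Let $m\in\N$. We first define the dimension at infinity of order $m$ of a group of type I. Assign weight $1$ to the elements of $\mathfrak a$ and weight $m$ to those of $\mathfrak b$. Let $F_i$ be the span of the iterated brackets, of any length $\geq 1$, of elements of $\mathfrak a\cup\mathfrak b$ whose weights add up to at least $i$. We set
\begin{equation}\label{Dm}
D_m=\sum_{i\ge1}\dim F_i .
\end{equation}

Next, we define a kernel $\kappa(s,t)$ for $1\le s\le t$, and a weight $\omega(s)$ for $s\ge1$, as follows:
$$
\begin{array}{c|cccc}
\text{type} & \text{I} & \text{II} & \text{III} & \text{IV}\\ \hline
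\kappa(s,t) & t^{m/D_m} & \log^m(et) & \log^m(et/s) & \log(et/s)\\[2pt]
\omega(s) & s^{-1+m/D_m} & s^{-1}\log^{m-1}(es) & s^{-1}\log^{m-1}(es) & s^{-1}
\end{array}
$$
The kernel is extended to $0<s\le t$ by setting $\kappa(s,t)=t^{m/d}$ if $t\le1$, and $\kappa(s,t)=\kappa(1,t)$ if $s<1<t$. It is non-increasing in $s$ and non-decreasing in $t$.

Given a measurable function $v$ on $(0,\infty)$, let $\psi_v$ be the least concave majorant of
$$
\Phi_v(t)=\int_0^t\kappa(s,t)v^*(s)\,ds .
$$
We agree that $\|\psi_v'\|_{X'}=\infty$ if there is no finite concave majorant. A rearrangement-invariant space $Y(G)$ is called the \emph{optimal target} in \eqref{XY} if it satisfies \eqref{XY} and is embedded into every rearrangement-invariant space that does.

\begin{theorem}[\textbf{Optimal Sobolev inequality}]\label{T:opt}
Let $G$ be a noncompact connected Lie group, let $m\in\N$, and let $X(G)$ be a rearrangement-invariant space. If
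\begin{equation}\label{cond}
\|\omega\chi_{(1,\infty)}\|_{X'}<\infty,
\end{equation}
then the optimal target $X^m_{\opt}(G)$ in \eqref{XY} exists, and it is determined by
\begin{equation}\label{optnorm}
\|v\|_{(X^m_{\opt})'}\simeq\|\psi_v'\|_{X'} .
\end{equation}
If \eqref{cond} fails, then \eqref{XY} does not hold for any rearrangement-invariant space $Y(G)$.
\end{theorem}

\begin{corollary}[\textbf{Supercritical Sobolev inequality}]\label{C:infty}
Inequality \eqref{XY} holds with $Y(G)=L^\infty(G)$ if and only if \eqref{cond} is satisfied and $\|s^{-1+\frac md}\chi_{(0,1)}(s)\|_{X'}<\infty$.
\end{corollary}

The reduction principle involves the operator $T$ defined at a non-increasing function $f$ by
$$
Tf(s)=\begin{cases}
\displaystyle\int_s^\infty f(r)\,r^{-1+\frac m{D_m}}\,dr&\text{for type I},\\[8pt]
\displaystyle f(s)\log^m(es)+m\int_s^\infty f(r)\log^{m-1}(er)\,\frac{dr}r&\text{for type II},\\[8pt]
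\displaystyle\int_s^\infty f(r)\log^{m-1}\Big(\frac rs\Big)\,\frac{dr}r&\text{for type III},\\[8pt]
\displaystyle\int_s^\infty f(r)\,\frac{dr}r&\text{for type IV}
\end{cases}
$$
if $s\ge1$, and by $Tf(s)=Tf(1)$ if $0<s<1$.

\begin{theorem}[\textbf{Reduction principle}]\label{T:red}
Let $G$ be a noncompact connected Lie group, let $m\in\N$, and let $X(G)$ and $Y(G)$ be rearrangement-invariant spaces. Inequality \eqref{XY} holds if and only if, for some constant $C$ and all non-increasing functions $f$,
\begin{equation}\label{red1}
\bigg\|\chi_{(0,1)}(s)\int_s^1f(r)\,r^{-1+\frac md}\,dr\bigg\|_{Y}\le C\|f\|_{X}
\end{equation}
and
\begin{equation}\label{red2}
\|Tf\|_{Y}\le C\|f\|_{X}.
\end{equation}
\end{theorem}

\begin{remark}\label{R:Dm}
Since $F_i\supset\n^{(i)}$, we have $D_m\ge D$, with equality if $m=1$ or $K$ is trivial. In all other cases $D_m>D$. Indeed, $F_2$ then contains $\mathfrak b$, whereas $\n^{(2)}$ does not, for otherwise $\mathfrak a$ would generate $\n$ and $K$ would act trivially. In these cases one also has $D_m\ge m\dim\mathfrak b\ge2m$, because $K$ is connected.
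\end{remark}

We now apply these results to Lebesgue norms.

\begin{theorem}[\textbf{Inequalities between Lebesgue norms}]\label{T:pq}
Let $1\le p,q<\infty$ and $\beta=\frac1p-\frac1q$. Inequality \eqref{pq} holds if and only if
$$
\frac m{D_m}\le\beta\le\frac md\ \ \text{(type I)},\qquad 0<\beta\le\frac md\ \ \text{(type II)},\qquad 0\le\beta\le\frac md\ \ \text{(types III and IV)}.
$$
\end{theorem}

\begin{theorem}[\textbf{Optimal target for Lebesgue norms}]\label{T:Lp}
Let $1\le p<\frac dm$. If $G$ is of type I, assume also that $p<\frac{D_m}m$. The optimal target in \eqref{XY} for $X(G)=L^p(G)$ is the space with norm $\|u^*w\|_{L^p(0,\infty)}$, where $w(s)=s^{-m/d}$ for $s\le1$ and, for $s>1$,
$$
w(s)=\begin{cases}s^{-m/D_m}&\text{for type I},\\ \log^{-m}(es)&\text{for type II},\\ 1&\text{for types III and IV}.\end{cases}
$$
\end{theorem}

\begin{example}
For the universal cover of the group of plane motions, $N=\R^3$ and $K$ consists of the rotations about an axis. Hence $\dim\mathfrak a=1$, $\dim\mathfrak b=2$ and $D_m=2m+1$. For the motion group $\R^k\rtimes SO(k)$, with $k\ge2$, one has $D_m=km$.
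\end{example}

\begin{example}
The group $\mathrm{Sol}$, the $ax+b$ group and $SL_2(\R)$ are of types II, III and IV, respectively. Given $\gamma>0$, let $f_\gamma(s)=(1+\log_+s)^{-\gamma}$, and let $X_\gamma$ be the space with norm $\sup u^{**}/f_\gamma$. Up to a constant, $f_\gamma$ is the largest non-increasing function in its unit ball. It therefore suffices to test \eqref{red1} and \eqref{red2} on $f_\gamma$. For types II and III, a target for $X_\gamma$ exists if and only if $\gamma>m$, and the optimal one is $X_{\gamma-m}$. For type IV, a target exists if and only if $\gamma>1$, and the optimal one is $X_{\gamma-1}$, whatever $m$ is.

The isoperimetric profile of a group of type II behaves like $s/\log s$ at infinity \cite{Pi}. The associated first-order Hardy operator $\int_s^\infty f(r)\log(er)\frac{dr}r$ requires $\gamma>2$, and only yields the target $X_{\gamma-2}$.
\end{example}

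\section{Proofs of the main results}\label{S:proofs}

We first prove \eqref{XY} for Lorentz norms, then construct trial functions, and finally pass to general spaces by duality. Up to and including Theorem \ref{T:lor}, all constants are independent of the functions $\phi,\psi\in\mathcal C$ and of the space $X$.

We shall use Maz'ya's truncation method \cite{Ma}. Given $u\in C_c^\infty(G)$ and an increasing sequence $\{s_j\}$ in $[0,\infty)$, the \emph{layers} of $u$ and the associated sets are
$$
u_j=\big(\min\{|u|,u^*(s_{j-1})\}-u^*(s_j)\big)_+,\qquad E_j=\{u^*(s_j)<|u|<u^*(s_{j-1})\}.
$$
Observe that
\begin{equation}\label{dist}
|\{u_j>\lambda\}|\in\{0\}\cup[s_{j-1},s_j]\qquad\text{for }\lambda\ge0 .
\end{equation}
The sets $E_j$ are disjoint, and $|\bigcup_{i\le j}E_i|\le s_j$. If $w$ is non-increasing, the rearrangement of $\sum_jw(s_j)\chi_{E_j}$ is thus at most $w$, and the Hardy--Littlewood inequality gives
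\begin{equation}\label{HL}
\sum_jw(s_j)\int_{E_j}|g|\le\int_0^\infty g^*w
\end{equation}
for every measurable $g$. No continuity of $w$ is needed here. Integration along paths and Minkowski's inequality show that
\begin{align}
\|\pi(h)u_j-u_j\|_X&\le c\,r\,\|\chi_{E_j}\nabla u\|_X&&\text{for } h\in\mathcal B_r,\label{diff1}\\
\|\pi(\exp W)u_j-u_j\|_{L^1}&\le c\int_{E_j}|Wu|&&\text{for } W\in\g.\label{diff2}
\end{align}
Here $c=1$ if $G$ is unimodular, and in general $c$ is bounded when $r$ and $W$ are. Inequality \eqref{diff1} also holds with $u_j$ and $E_j$ replaced with $u$ and $G$.

Part (i) of the next proposition builds on the averaging argument of Coulhon and Saloff-Coste \cite{CSC}. Part (ii) separates the local estimate from the estimate at infinity, along the lines of \cite{ACPS}. For $\phi\in\mathcal C$ we set $\bar\phi(t)=\min\{\phi(t),t\phi(1)\}$. This function is linear on $[0,1]$ and agrees with $\phi$ on $[1,\infty)$.

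\begin{proposition}\label{P:basic}
Let $\phi,\psi\in\mathcal C$ and $u\in C_c^\infty(G)$.

\textup{(i)} Let $G$ be unimodular, and let $\rho$ be an increasing homeomorphism of $(0,\infty)$ such that $V(c_0\rho(s))\ge2s$ for some $c_0$ and all $s>0$. If $\rho^m\phi\le\psi$, then $\|u\|_\phi\lesssim\|\nabla^mu\|_\psi$.

\textup{(ii)} Let $G$ be arbitrary. If $t^{m/d}\phi(t)\le\psi(t)$ for $t\le1$, then
$$
\|u\|_\phi\lesssim\|\nabla^mu\|_\psi+\sum_{i=0}^{m-1}\|\nabla^iu\|_{\bar\phi}.
$$
\end{proposition}

\begin{proof}
In case (ii), set $\rho(s)=s^{1/d}$, so that $V(c_0\rho(s))\ge2s$ for some $c_0$ and all $s\le1$. Assume first that $m=1$. Take the layers associated with $s_j=\rho^{-1}(2^j)$, where $j\in\mathbb Z$ in case (i) and $j\le0$ in case (ii). Let $r=c_02^j$. For each $x$, the function $h\mapsto u_j(xh)$ vanishes on at least half of $\mathcal B_r$. Hence $u_j(x)$ is at most twice the mean of $|u_j(xh)-u_j(x)|$ over $h\in\mathcal B_r$. Set
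$$
\phi_j(t)=\min\{\phi(t),\,t\phi(s_{j-1})/s_{j-1}\},\qquad \sigma_j=\sigma_j(\lambda)=|E_j\cap\{|\nabla u|>\lambda\}|.
$$
By \eqref{dist} and \eqref{diff1},
$$
\|u_j\|_\phi=\|u_j\|_{\phi_j}\lesssim2^j\|\chi_{E_j}\nabla u\|_{\phi_j}=2^j\int_0^\infty\phi_j(\sigma_j)\,d\lambda .
$$
Let $\sigma=\sum_j\sigma_j$. Then $\sigma\le|\{|\nabla u|>\lambda\}|$, and $\sigma\le1$ in case (ii). If $\sigma>0$, then
$$
\sum_{s_{j-1}<\sigma}2^j\phi_j(\sigma_j)\le4\rho(\sigma)\phi(\sigma)\le4\psi(\sigma),
$$
whereas, since $\psi(t)/t$ is non-increasing,
$$
\sum_{s_{j-1}\ge\sigma}2^j\phi_j(\sigma_j)\le2\sum_{s_{j-1}\ge\sigma}\sigma_j\frac{\psi(s_{j-1})}{s_{j-1}}\le2\psi(\sigma).
$$
Thus $\sum_j\|u_j\|_\phi\lesssim\|\nabla u\|_\psi$. This proves (i) for $m=1$. In case (ii) it proves that
\begin{equation}\label{top}
\|(|u|-u^*(1))_+\|_\phi\lesssim\|\nabla u\|_\psi\qquad\text{if } t^{1/d}\phi(t)\le\psi(t)\text{ for }t\le1 .
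\end{equation}

Now let $m$ be arbitrary. In case (i), the functions $\vartheta_i=\phi^{1-i/m}\psi^{i/m}$ belong to $\mathcal C$ and satisfy $\rho\vartheta_i\le\vartheta_{i+1}$. Hence $\|\nabla^iu\|_{\vartheta_i}\lesssim\|\nabla^{i+1}u\|_{\vartheta_{i+1}}$ for $0\le i<m$, and (i) follows. In case (ii), take
$$
\vartheta_i=\min\{\phi,\phi(1)\}^{1-i/m}\min\{\psi,\phi(1)\}^{i/m}.
$$
Then $\rho\vartheta_i\le\vartheta_{i+1}$ on $(0,1]$ and $\vartheta_i\le\phi(1)$. By \eqref{top}, if $|I|=i<m$,
$$
\|Z_Iu\|_{\vartheta_i}\lesssim\|\nabla^{i+1}u\|_{\vartheta_{i+1}}+\phi(1)(Z_Iu)^*(1)\le\|\nabla^{i+1}u\|_{\vartheta_{i+1}}+\|\nabla^iu\|_{\bar\phi}.
$$
Since $\phi\le\vartheta_0+\bar\phi$ and $\vartheta_m\le\psi$, assertion (ii) follows by iteration.
\end{proof}

The next two lemmas will handle the estimate at infinity for types III and IV. If $\phi\in\mathcal C$ is linear on $[0,1]$, then so is $P\phi(t)=\int_0^t\phi(s)\frac{ds}s$. Moreover, $P\phi\in\mathcal C$, $\phi\le P\phi$, and
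\begin{equation}\label{Pi}
P^i\phi(t)=\frac1{i!}\int_0^t\log^i\Big(\frac ts\Big)\phi'(s)\,ds .
\end{equation}

\begin{lemma}\label{L:cheeger}
Let $S_1,\dots,S_l$ be the generators $Z_1,\dots,Z_n$ if $G$ is of type III, and a basis of a Levi subalgebra $\mathfrak s$ of $\g$ if $G$ is of type IV. If $\phi\in\mathcal C$ is linear on $[0,1]$, then
$$
\|u\|_\phi\lesssim\sum_i\|S_iu\|_{P\phi}\qquad\text{for } u\in C_c^\infty(G).
$$
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{gap}
\|v\|_{L^1}\lesssim\max_i\sup_{|\tau|\le1}\|\pi(\exp\tau S_i)v-v\|_{L^1}\qquad\text{for } 0\le v\in C_c(G).
\end{equation}
For type III this is clear, since $\Delta(\exp Z_i)\ne1$ for some $i$, and $\|\pi(h)v\|_{L^1}=\|v\|_{L^1}/\Delta(h)$.

For type IV, let $\mathcal R$ be the radical of $G$. The group $H=G/\mathcal R$ is semisimple, hence unimodular, and is not amenable. Set $\tilde v(x\mathcal R)=\int_{\mathcal R}v(xy)\,dy$, the left Haar measures being normalized so that $\int_H\tilde v=\int_Gv$. The images of the $S_i$ form a basis of the Lie algebra of $H$. Each element of the set $\mathcal Q$ in \eqref{reiter} is therefore a product of boundedly many factors $h\mathcal R$, with $h=\exp\tau S_i$ and $|\tau|\le1$, and \eqref{reiter} remains valid with the supremum taken over these factors. Since $\mathfrak s=[\mathfrak s,\mathfrak s]$, the map $\ad S_i$ has zero trace on the Lie algebra of $\mathcal R$, so that conjugation by $h$ preserves the Haar measure of $\mathcal R$. Consequently, $\pi(h\mathcal R)\tilde v=\widetilde{\pi(h)v}$, and
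$$
\|\pi(h\mathcal R)\tilde v-\tilde v\|_{L^1(H)}\le\|\pi(h)v-v\|_{L^1(G)} .
$$
This proves \eqref{gap}.

Take the layers of $u$ associated with $s_j=2^j$, $j\in\mathbb Z$. By \eqref{dist}, \eqref{gap} and \eqref{diff2},
$$
\|u_j\|_\phi\le2\frac{\phi(s_j)}{s_j}\|u_j\|_{L^1}\lesssim\frac{\phi(s_j)}{s_j}\sum_i\int_{E_j}|S_iu| .
$$
Now sum over $j$ and apply \eqref{HL} with $w(s)=\phi(s)/s$.
\end{proof}

Let $\mathcal I_m$ be the space of differential operators spanned by the products of $m$ or more elements of $\g$. It contains $\g^{(m)}$, it is invariant under $\Ad(G)$, and it is spanned by the operators $Z_I$ with $|I|\ge m$.

\begin{lemma}\label{L:smooth}
\textup{(i)} If $\mathcal D\in\mathcal I_m$ and $\eta\in C_c^\infty(G)$, then $\|\mathcal D\pi(\eta)u\|_X\le C_{\mathcal D,\eta}\|\nabla^mu\|_X$ for $u\in C_c^\infty(G)$.

\textup{(ii)} If $\mathcal D\in\mathcal I_1$, $\eta\in C_c^\infty(G)$, and $|v(xh)-v(x)|\le|h|$ for all $x,h\in G$, then $|\mathcal D\pi(\eta)v|\le C_{\mathcal D,\eta}$.

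\textup{(iii)} Let $M$ be a compact subgroup of $G$. There is a finite set $\mathcal E\subset C_c^\infty(G)$ of functions invariant under left translations by $M$ such that
$$
\sum_{i=0}^{m-1}\|\nabla^iu\|_X\lesssim\|\nabla^mu\|_X+\sum_{\eta\in\mathcal E}\|\pi(\eta)u\|_X\qquad\text{for } u\in C_c^\infty(G).
$$
\end{lemma}

\begin{proof}
The formal adjoint $Z^\dagger$ of $Z\in\g$ differs from $-Z$ by a constant, and hence is left-invariant. Integration by parts gives $\pi(\eta)Zu=\pi(Z^\dagger\eta)u$.

(i) We have $\mathcal D\pi(h)=\pi(h)\Ad(h^{-1})\mathcal D$, and $\Ad(h^{-1})\mathcal D$ stays in a finite-dimensional subspace of $\mathcal I_m$. Thus $\mathcal D\pi(\eta)u$ is a finite sum of terms $\pi(\eta_I)Z_Iu$, with $|I|\ge m$ and $\eta_I\in C_c^\infty(G)$. Integrating by parts, we may assume that $|I|=m$ in each term, and (i) follows.

(ii) Differentiating $\pi(\eta)v(x)=\int v(y)\eta(x^{-1}y)\,dy$ shows that $\mathcal D\pi(\eta)=\pi(\eta')$ for some $\eta'\in C_c^\infty(G)$. As $\mathcal D$ annihilates constants, $\int\eta'=0$. Therefore $\mathcal D\pi(\eta)v(x)=\int(v(xh)-v(x))\eta'(h)\,dh$.

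(iii) Fix a left $M$-invariant $\eta\in C_c^\infty(G)$ with $\int\eta=1$. If $|I|=i<m$, then \eqref{diff1} gives
$$
\|Z_Iu\|_X\le\|Z_Iu-\pi(\eta)Z_Iu\|_X+\|\pi(\eta)Z_Iu\|_X\lesssim\|\nabla^{i+1}u\|_X+\|\pi(Z_I^\dagger\eta)u\|_X .
$$
The functions $Z_I^\dagger\eta$ are left $M$-invariant, and we conclude by downward induction on $i$.
\end{proof}

For type I, the estimate at infinity will be transferred to $N$ by means of the following lemma.

\begin{lemma}\label{L:struct}
Let $G$ be of type I. Then $\bn(G)=N$, and $\mathfrak b\subset d\iota(\g^{(m)})$.
\end{lemma}

\begin{proof}
Let $G'=\iota(G)$, a closed connected subgroup of $L$, and let $\g'\subset\mathfrak l$ be the respective Lie algebras. The group $N$ acts trivially on the successive quotients of the chain of ideals $\mathfrak l\supset\n\supset\n^{(2)}\supset\cdots$. Hence, for $y\in N$ and $k\in K$, the maps $\Ad(yk)$ and $\Ad(k)$ have the same eigenvalues on $\mathfrak l$, and on every quotient of $\mathfrak l$ by an ideal. These eigenvalues have modulus one.

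We claim that every $\Ad(G')$-invariant subspace $\mathfrak h$ of $\mathfrak l$ is an ideal. Let $\xi$ span the top exterior power of $\mathfrak h$. The connected group $G'$ multiplies $\xi$ by real numbers of modulus one, and so fixes it. Since $L/G'$ is compact, the orbit $L\xi$ is bounded. The map $\n\ni W\mapsto(\exp W)\xi$ is polynomial and bounded, hence constant. Thus $\xi$ is fixed by the dense set $NG'$, and the claim follows.

In particular, $\g'$ and $\mathfrak h=d\iota(\g^{(m)})$ are ideals of $\mathfrak l$, and $(\ad Z)^m\mathfrak l\subset\mathfrak h$ for $Z\in\g'$. By Engel's theorem, $G'$ acts unipotently on $\mathfrak l/\mathfrak h$. So does $\bk(G)$, by the remark on eigenvalues. Since $K$ is compact and $\bk(G)$ is dense in it, $K$ acts trivially on $\mathfrak l/\mathfrak h$. Hence $\mathfrak b=[\mathfrak k,\n]\subset\mathfrak h$.

Finally, $G'$ is normal in $L$, so that $G'K=\bn(G)K$ is a closed cocompact subgroup. Thus $\bn(G)=G'K\cap N$ is a closed connected cocompact subgroup of $N$. The quotient of $N$ by a closed connected subgroup is diffeomorphic to a Euclidean space, whence $\bn(G)=N$.
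\end{proof}

By this lemma, $G$ acts transitively on $N=L/K$, preserving its Haar measure, and the stabilizer $M=\iota^{-1}(K)$ is compact. The orbit map $\bn$ identifies $G/M$ with $N$, and carries the Haar measure of $G$ to a Haar measure of $N$, which we adopt. Since $\bn(xh)=\bn(x)\bk(x)\bn(h)\bk(x)^{-1}$, we have
\begin{equation}\label{chain}
Z(U\circ\bn)(x)=\big((\Ad(\bk(x))\,d\bn(Z))\,U\big)(\bn(x))\qquad\text{for } Z\in\g,\ U\in C^\infty(N),
\end{equation}
where $d\bn:\g\to\n$ is onto.

On $N$ we shall need an interpolation inequality that is valid up to $L^1$. Its proof follows the argument of Le\'snik, Roskovec and Soudsk\'y \cite{LRS}.

\begin{lemma}\label{L:GN}
Let $A\in\n\setminus\{0\}$, and let $w_0,w_2$ be bounded and non-increasing. Then, with an absolute constant,
$$
\bigg(\int_0^\infty(AU)^*\sqrt{w_0w_2}\bigg)^2\lesssim\int_0^\infty U^*w_0\int_0^\infty(A^2U)^*w_2\qquad\text{for } U\in C_c^\infty(N).
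$$
\end{lemma}

\begin{proof}
In Malcev coordinates adapted to the subalgebra $\R A$, the Haar measure is the Lebesgue measure and $A=\partial_1$; see \cite[Section 1.2]{CG}. For $i\in\mathbb Z$, consider the maximal open segments parallel to the first axis on which $2^{i-1}<|AU|<2^{i+2}$. Let $O_i$ be the union of those that meet $\{2^i<|AU|<3\cdot2^i\}$. The sets $O_i$ are open and bounded, and no point lies in more than three of them. On each segment $J$ of $O_i$ one has $\int_J|A^2U|\ge2^{i-1}$ and $\int_J|U|\ge2^{i-3}|J|^2$. By the theorem of Fubini and the Cauchy--Schwarz inequality,
$$
2^{i-2}|O_i|\le\Big(\int_{O_i}|U|\Big)^{1/2}\Big(\int_{O_i}|A^2U|\Big)^{1/2}.
$$
Hence $|AU|^2\lesssim\mathcal A(|U|)\,\mathcal A(|A^2U|)$, where $\mathcal Af=\sum_i\chi_{O_i}|O_i|^{-1}\int_{O_i}f$, empty sets being omitted. The operator $\mathcal A$ has norm at most $3$ on $L^1$ and on $L^\infty$. The conclusion follows from the inequality $(fg)^*(s)\le f^*(s/2)g^*(s/2)$ and the Cauchy--Schwarz inequality.
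\end{proof}

Fix bases $\{A_i\}$ of $\mathfrak a$ and $\{B_l\}$ of $\mathfrak b$. The next result is a Sobolev inequality on $N$ of order $m$ along $\mathfrak a$ and of order one along $\mathfrak b$. Anisotropic estimates of this kind in $\R^n$, including the $L^1$ endpoint, are due to Kolyada \cite{Ko}.

\begin{proposition}\label{P:aniso}
Let $m\ge2$ and $\alpha=m/D_m<1$. Let $\phi,\psi\in\mathcal C$ be such that $\phi$ is linear on $[0,1]$ and $t^\alpha\phi(t)\le\psi(t)$ for $t\ge1$. Then, for $U\in C_c^\infty(N)$,
$$
\|U\|_\phi\lesssim\|g\|_\psi,\qquad\text{where}\quad g=\sum_i|A_i^mU|+\sum_l|B_lU| .
$$
\end{proposition}

\begin{proof}
For $1\le t\le\infty$, set
$$
\phi_t(s)=\min\{s,s^{1-\alpha},t^{1-\alpha}\},\qquad\psi_t(s)=\min\{s,t^{1-\alpha}s^\alpha\}.
$$
In Steps 1--3 we prove that, uniformly in $t$,
\begin{equation}\label{Kfun}
\|U\|_{\phi_t}\lesssim\|g\|_{\psi_t}.
\end{equation}
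It suffices to consider $t=2^J$, with $J\ge0$ an integer.

\emph{Step 1: averaging operators.} Let $\mathbb F$ be the free nilpotent Lie group of the same step as $N$, with one generator $W_i$ for each of the vectors $A_i$ and $B_l$, and let $\varpi:\mathbb F\to N$ be the resulting homomorphism. The weights $1$ and $m$ define a grading $\bigoplus\mathfrak f_i$ of the Lie algebra of $\mathbb F$, and automorphisms $\delta_R$ acting as $R^i$ on $\mathfrak f_i$. Set
$$
\pi_R(\nu)f(y)=\int_{\mathbb F}f\big(y\,\varpi(\delta_Rh)\big)\nu(h)\,dh .
$$
If $\nu$ is supported in a fixed compact set $O$, then
\begin{equation}\label{ultra}
\|\pi_R(\nu)f\|_{L^\infty}\lesssim\|\nu\|_{L^\infty}f^{**}(R^{D_m}).
\end{equation}
To see this, note that $F_i=d\varpi(\mathfrak f_i)+F_{i+1}$. Choose subspaces $\mathfrak f_i'\subset\mathfrak f_i$ that are mapped isomorphically onto complements of $F_{i+1}$ in $F_i$. In exponential coordinates $\varpi\delta_R$ is linear, and it maps each coset of $\bigoplus\mathfrak f_i'$ bijectively onto $\n$, with Jacobian $cR^{D_m}$. The image of the measure $\chi_O\,dh$ therefore has mass $|O|$ and density $\lesssim R^{-D_m}$. Now \eqref{ultra} follows from the Hardy--Littlewood inequality.

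By Krener's form of Chow's theorem \cite{Kr}, there are indices $i_1,\dots,i_\ell$ and bounded open intervals $J_1,\dots,J_\ell$ such that
$$
\Theta(\tau)=\exp(\tau_1W_{i_1})\cdots\exp(\tau_\ell W_{i_\ell})
$$
is a diffeomorphism of $J_1\times\dots\times J_\ell$ onto an open subset of $\mathbb F$.

\emph{Step 2: an estimate for $U^{**}(t)$.} Choose $\theta_k\in C_c^\infty(J_k)$ with integral one and with vanishing moments of orders $1,\dots,m-1$. Let $\mu\in C_c^\infty(\mathbb F)$ be the density of the image of $\prod_k\theta_k(\tau_k)\,d\tau$ under $\Theta$. Then $\pi_R(\mu)=Q_1\cdots Q_\ell$, where each $Q_k$ is either $\int\pi(\exp\tau RA_i)\theta_k(\tau)\,d\tau$ or $\int\pi(\exp\tau R^mB_l)\theta_k(\tau)\,d\tau$. In both cases Taylor's formula gives $(U-Q_kU)^{**}\lesssim R^mg^{**}$. Since $1-Q_1\cdots Q_\ell=\sum_kQ_1\cdots Q_{k-1}(1-Q_k)$, we obtain
\begin{equation}\label{approx}
(U-\pi_R(\mu)U)^{**}\lesssim R^mg^{**}.
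\end{equation}

Let $O$ be a compact neighborhood of $\supp\mu$. Fix $\Gamma>1$ so large that, for every $h\in\delta_{1/\Gamma}O$, the function $\mu(h^{-1}\cdot)$ is supported in $O$ and $\|\mu(h^{-1}\cdot)-\mu\|_{L^1}\le\frac12$. Define
$$
\mu_0=\mu,\qquad\mu_{j+1}(x)=\int_{\mathbb F}\mu_j(h)\,\mu\big((\delta_{1/\Gamma}h)^{-1}x\big)\,dh .
$$
By induction, $\mu_j$ is supported in $O$ and has integral one, and $\|\mu_{j+1}-\mu\|_{L^1}\le\frac12\|\mu_j\|_{L^1}$. Hence the functions $\mu_j$ are uniformly bounded in $L^1$, and then also in $L^\infty$. Let $R_j=\Gamma^jt^{1/D_m}$ and $t_j=R_j^{D_m}$. We have $\pi_{R_{j+1}}(\mu_{j+1})=\pi_{R_j}(\mu_j)\pi_{R_{j+1}}(\mu)$, and $\pi_{R_j}(\mu_j)U\to0$ uniformly by \eqref{ultra}. Thus
$$
U=\big(U-\pi_{R_0}(\mu)U\big)+\sum_{j\ge0}\pi_{R_j}(\mu_j)\big(U-\pi_{R_{j+1}}(\mu)U\big).
$$
From \eqref{ultra} and \eqref{approx} we infer that
\begin{equation}\label{pot}
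t^{1-\alpha}U^{**}(t)\lesssim t^{1-\alpha}\sum_{j\ge0}t_j^{\alpha-1}\int_0^{t_j}g^*\lesssim\|g\|_{\psi_t}.
\end{equation}
The last inequality holds since $t^{1-\alpha}\sum_jt_j^{\alpha-1}\min\{s,t_j\}\lesssim\psi_t(s)$.

\emph{Step 3: the part of $U$ above $U^*(t)$.} Take the layers $U_j$, $0\le j\le J$, associated with $s_{-1}=0$ and $s_j=2^j$. Let $\nu$ be the normalized characteristic function of the range of $\Theta$. By \eqref{ultra}, $\pi_R(\nu)\chi_{\{U_j>0\}}\le\frac12$ if $R=Cs_j^{1/D_m}$ and $C$ is large. Hence
$$
U_j(y)\le2\int_{\mathbb F}\big|U_j(y\,\varpi(\delta_Rh))-U_j(y)\big|\,\nu(h)\,dh .
$$
Applying \eqref{diff2} on $N$ to the $\ell$ factors of $\varpi(\delta_Rh)$ gives
$$
\|U_j\|_{L^1}\lesssim s_j^{1/D_m}\sum_i\int_{E_j}|A_iU|+s_j^\alpha\int_{E_j}g .
$$
Moreover, $\|U_j\|_{\phi_t}\le2s_j^{-\alpha}\|U_j\|_{L^1}$ by \eqref{dist}, and $|U|=\min\{|U|,U^*(t)\}+\sum_jU_j$. Set
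$$
w_k(s)=\min\{1,s^{-(m-k)/D_m}\}\chi_{(0,t]}(s),\qquad I_{i,k}=\int_0^\infty(A_i^kU)^*w_k\qquad\text{for } 0\le k\le m .
$$
By \eqref{HL} and \eqref{pot},
$$
\|U\|_{\phi_t}\lesssim t^{1-\alpha}U^*(t)+\int_0^tg^*+\sum_iI_{i,1}\lesssim\|g\|_{\psi_t}+\sum_iI_{i,1}.
$$
We may assume that $U\ne0$, so that all the numbers $I_{i,k}$ are positive and finite. As $w_k^2=w_{k-1}w_{k+1}$, Lemma \ref{L:GN} gives $I_{i,k}^2\lesssim I_{i,k-1}I_{i,k+1}$. Consequently,
$$
I_{i,1}\lesssim I_{i,0}^{1-\frac1m}I_{i,m}^{\frac1m}\lesssim\|U\|_{\phi_t}^{1-\frac1m}\|g\|_{\psi_t}^{\frac1m},
$$
and \eqref{Kfun} follows by Young's inequality.

\emph{Step 4: superposition.} Let $\vartheta(s)=\sup_{t\ge1}\phi(t)\min\{1,s/t\}^{1-\alpha}$. If $t\ge s\ge1$, then
$$
\phi(t)(s/t)^{1-\alpha}\le s^{1-\alpha}\psi(t)/t\le s^{-\alpha}\psi(s).
$$
Hence $\phi(s)\le\vartheta(s)\le s^{-\alpha}\psi(s)$ for $s\ge1$. As a function of $z=s^{1-\alpha}$, the function $\vartheta$ is non-decreasing and is linear on $[0,1]$, and $\vartheta/z$ is non-increasing. Its least concave majorant is thus linear on $[0,1]$, and can be written as $\int\min\{s,t\}^{1-\alpha}d\lambda(t)$ for a positive measure $\lambda$ on $[1,\infty]$. This integral lies between $\vartheta(s)$ and $2\vartheta(s)$. Therefore
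$$
\phi\le\int\phi_t\,d\lambda(t)\qquad\text{and}\qquad\int\psi_t\,d\lambda(t)\le2\psi
$$
on $[1,\infty)$. The same inequalities hold on $[0,1]$, where the left-hand sides are linear and the right-hand sides are concave. It remains to integrate \eqref{Kfun} with respect to $\lambda$.
\end{proof}

We can now prove the Sobolev inequality for Lorentz norms on groups of any type.

\begin{theorem}[\textbf{Sobolev inequality for Lorentz norms}]\label{T:lor}
Let $\phi,\psi\in\mathcal C$ satisfy
\begin{equation}\label{hyp}
\int_0^t\kappa(s,t)\phi'(s)\,ds\le\psi(t)\qquad\text{for } t>0 .
\end{equation}
Then $\|u\|_\phi\lesssim\|\nabla^mu\|_\psi$ for $u\in C_c^\infty(G)$.
\end{theorem}

\begin{proof}
If $G$ is of type II, or of type I with $D_m=D$, then $\kappa(s,t)=\rho(t)^m$ with $\rho$ as in Proposition \ref{P:basic}(i), and we are done. In the other cases, by Proposition \ref{P:basic}(ii), it suffices to show that
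\begin{equation}\label{global}
\sum_{i=0}^{m-1}\|\nabla^iu\|_{\bar\phi}\lesssim\|\nabla^mu\|_\psi .
\end{equation}
For $t\ge1$, the function $\kappa(\cdot,t)$ is constant on $(0,1)$, and hence \eqref{hyp} holds with $\bar\phi$ in place of $\phi$. Note also that a function which is linear on $[0,1]$ and is dominated by $\psi$ on $[1,\infty)$ is dominated by $\psi$ everywhere. In particular, $\bar\phi\le\psi$.

Let $G$ be of type III. By \eqref{Pi} and \eqref{hyp}, and since $\int_0^1\log^m(t/s)\,ds\lesssim\log^m(et)$ for $t\geq1$, we have $P^m\bar\phi\lesssim\psi$. Iterating Lemma \ref{L:cheeger} gives
$$
\|\nabla^iu\|_{\bar\phi}\lesssim\|\nabla^mu\|_{P^{m-i}\bar\phi}\le\|\nabla^mu\|_{P^m\bar\phi},
$$
whence \eqref{global} follows.

Let $G$ be of type IV. In the same way, $P\bar\phi\lesssim\psi$. Since $\mathfrak s=[\mathfrak s,\mathfrak s]$, we have $\mathfrak s\subset\g^{(m)}\subset\mathcal I_m$. Lemmas \ref{L:cheeger} and \ref{L:smooth}(i) show that, for each $\eta\in C_c^\infty(G)$,
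$$
\|\pi(\eta)u\|_{\bar\phi}\lesssim\sum_i\|S_i\pi(\eta)u\|_\psi\lesssim\|\nabla^mu\|_\psi .
$$
Now \eqref{global} follows from Lemma \ref{L:smooth}(iii), with $M$ trivial.

Finally, let $G$ be of type I with $D_m\ne D$. By Remark \ref{R:Dm}, $m\ge2$ and $m/D_m\le\frac12$. Let $M=\iota^{-1}(K)$, and let $\eta\in C_c^\infty(G)$ be left $M$-invariant. Then $\pi(\eta)u$ is right $M$-invariant, so that $\pi(\eta)u=U\circ\bn$ for some $U\in C_c^\infty(N)$. By Lemma \ref{L:struct}, there are $\tilde A_i\in\g$ and $\tilde B_l\in\g^{(m)}$ such that $d\bn(\tilde A_i)=A_i$ and $d\bn(\tilde B_l)=B_l$. The compact group $K$ fixes $A_i$ and preserves $\mathfrak b$. Thus \eqref{chain} yields
$$
(A_i^mU)\circ\bn=\tilde A_i^m\pi(\eta)u,\qquad\sum_l|B_lU|\circ\bn\lesssim\sum_l|\tilde B_l\pi(\eta)u| .
$$
The operators $\tilde A_i^m$ and $\tilde B_l$ belong to $\mathcal I_m$. By Proposition \ref{P:aniso} and Lemma \ref{L:smooth}(i),
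$$
\|\pi(\eta)u\|_{\bar\phi}=\|U\|_{\bar\phi}\lesssim\|\nabla^mu\|_\psi,
$$
and \eqref{global} follows again from Lemma \ref{L:smooth}(iii).
\end{proof}

The sharpness of our results rests on the following family of trial functions. For type II, their supports are F{\o}lner sets of the kind used in \cite{Pi,Te}.

\begin{proposition}\label{P:trial}
There exist $t_0\ge1$ and, for each $t>0$, a nonnegative function $u_t\in C_c^\infty(G)$ and a set $\Omega_t\subset G$ such that
$$
|\nabla^mu_t|\lesssim1,\qquad|\supp u_t|\lesssim t\lesssim|\Omega_t|,
$$
and $\kappa(s,t)\lesssim u_t$ on $\Omega_s$ whenever $s\le t<t_0$ or $t_0\le s\le t$.
\end{proposition}

\begin{proof}
We begin with a scaling argument that will be used twice. Consider a Lie group whose Lie algebra is a direct sum of subspaces $\mathfrak v_i$, $i\ge1$, and let $\delta_r$ be the linear map acting as $r^i$ on $\mathfrak v_i$. Suppose that the bilinear maps $(\ad_r\xi)\xi'=\delta_r^{-1}[\delta_r\xi,\delta_r\xi']$ are uniformly bounded for $r$ in a certain range. Let $O$ be a product of small balls about $0$ in the spaces $\mathfrak v_i$, and suppose that $\exp$ is a diffeomorphism on $\delta_rO$ in that range. Fix $0\le\zeta\in C_c^\infty(O)$ equal to $1$ on $\frac12O$. Set $\zeta_r(\exp\delta_r\xi)=\zeta(\xi)$ for $\xi\in O$, and $\zeta_r=0$ elsewhere. In the coordinates $\xi$, a left-invariant field $W$ reads
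$$
\frac{\ad_r\xi}{1-e^{-\ad_r\xi}}\,\delta_r^{-1}W .
$$
Consequently, uniformly in $r$,
\begin{equation}\label{bump}
|W_1\cdots W_k\zeta_r|\lesssim\|\delta_r^{-1}W_1\|\cdots\|\delta_r^{-1}W_k\|\qquad\text{for } k\le m .
\end{equation}
The sets $\exp\delta_r(\frac12O)$, on which $\zeta_r=1$, increase with $r$.

\emph{The range $t<t_0$.} Here $t_0\ge1$ may be arbitrary, and $\kappa(s,t)\lesssim t^{m/d}$. Write $\g_i=\g_{i-1}\oplus\mathfrak v_i$. Since $[\g_i,\g_j]\subset\g_{i+j}$, the scaling argument applies on $G$ for $r\le1$. We have $\det\delta_r=r^d$ and $\delta_r^{-1}Z_i=Z_i/r$. Thus we can take $u_t=r^m\zeta_r$ and $\Omega_t=\exp\delta_r(\frac12O)$, with $r=(t/t_0)^{1/d}$.

In the rest of the proof, $t\ge t_0$.

\emph{Type I.} Let $t_0=1$, and write $F_i=\mathfrak v_i\oplus F_{i+1}$. Since $[F_i,F_j]\subset F_{i+j}$, the scaling argument applies on $N$ for $r\ge1$. Now $\det\delta_r=r^{D_m}$, $\|\delta_r^{-1}A_i\|\lesssim r^{-1}$ and $\|\delta_r^{-1}B_l\|\lesssim r^{-m}$. By \eqref{chain}, for each $Z\in\g$,
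$$
Z(U\circ\bn)=(AU)\circ\bn+\sum_lc_l\cdot(B_lU)\circ\bn,
$$
where $A\in\mathfrak a$ is constant and the $c_l$ are matrix coefficients of $\Ad\circ\,\bk$. These coefficients are bounded on $G$, together with their left-invariant derivatives. Hence, if $|I|=m$, then $Z_I(\zeta_r\circ\bn)$ is a sum of bounded multiples of terms $(W_1\cdots W_k\zeta_r)\circ\bn$, in each of which either $k=m$ or some factor is a $B_l$. By \eqref{bump}, $|\nabla^m(\zeta_r\circ\bn)|\lesssim r^{-m}$. We take $u_t=r^m\zeta_r\circ\bn$ and $\Omega_t=\bn^{-1}(\exp\delta_r(\frac12O))$, with $r=t^{1/D_m}$.

\emph{Types II and III.} Since $G$ is amenable, the quotient of $\g$ by its nilradical is the direct sum of an abelian and a compact semisimple algebra. The quotient of $G$ by its nilradical is therefore the product of some $\R^a$ and a compact group. Let $G_0$ be the kernel of the resulting homomorphism of $G$ onto $\R^a$. It is connected and has a cocompact nilpotent subgroup. Hence it is unimodular and has polynomial growth, say of degree $b$. As $G$ has exponential growth, $a\ge1$ and $b\ge1$.

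The modular function of $G$ is trivial on $G_0$. Thus we can choose linear coordinates in $\R^a$, and lifts $H_1,\dots,H_a\in\g$ of the coordinate vectors, such that in the global coordinates
$$
x=y\,\sigma_a(\tau),\qquad y\in G_0,\quad\tau\in\R^a,\quad\sigma_i(\tau)=\exp(\tau_1H_1)\cdots\exp(\tau_iH_i),
$$
the left Haar measure is $e^{\gamma\tau_1}dy\,d\tau$. Here $\gamma=0$ for type II and $\gamma=1$ for type III. A field $Z\in\g$ with image $z\in\R^a$ is the sum of $\sum_i z_i\partial_{\tau_i}$ and of the left-invariant field on $G_0$ given by
$$
\Ad(\sigma_a(\tau))Z-\sum_iz_i\Ad(\sigma_{i-1}(\tau))H_i .
$$
This vector and its derivatives in $\tau$ up to the order $m$ are $O(e^{C|\tau|})$, where $|\tau|=\max_i|\tau_i|$.

Fix a distance on $G_0$ as in Section \ref{S:back}. By Lemma \ref{L:smooth}(ii), applied on $G_0$ to a Lipschitz cut-off function, for $\varrho\ge2$ there is $\varphi_\varrho\in C_c^\infty(G_0)$ with the following properties: $0\le\varphi_\varrho\le1$; $\varphi_\varrho(y)=1$ for $|y|\le\varrho$; $\varphi_\varrho(y)=0$ for $|y|\ge3\varrho$; its left-invariant derivatives of orders $1,\dots,m$ are $O(1/\varrho)$. Regarded as a function on $G$, it satisfies $|\nabla^k\varphi_\varrho|\lesssim e^{C_1|\tau|}/\varrho$ for $1\le k\le m$ and some $C_1$.

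Fix $\varepsilon\in(0,\frac12)$ such that $2C_1\varepsilon<\frac1{2b}$. Let $R=\varepsilon\log t$, and define $\varrho$ by
$$
\varrho^{\,b}\int_{|\tau|\le R}e^{\gamma\tau_1}\,d\tau=t .
$$
If $t_0$ is large, then $R\ge1$, $\varrho\ge t^{1/(2b)}\ge2$, and $\varrho$ increases with $t$. The sets $\Omega_t=\{|\tau|\le R,\ |y|\le\varrho\}$ thus increase with $t$, and $|\Omega_t|\simeq t$. Let $\theta\geq0$ be smooth, equal to $1$ for $|\tau|\le1$ and to $0$ for $|\tau|\ge2$, and set $\eta_t=\theta(\tau/R)\varphi_\varrho(y)$. Since $e^{2C_1R}/\varrho\lesssim R^{-m}$,
$$
|\nabla^k\eta_t|\lesssim R^{-k}\qquad\text{for } 0\le k\le m .
$$
For type II, the function $u_t=R^m\eta_t$ has the required properties. For type III, let $\Lambda\ge0$ be a smooth function that vanishes on $(-\infty,-1]$ and equals $(1+z)^m$ for $z\ge0$, and take $u_t=\Lambda(R-\tau_1)\eta_t$. The Leibniz rule gives $|\nabla^mu_t|\lesssim1$. On $\supp u_t$ one has $\tau_1\le R+1$, whence $|\supp u_t|\lesssim t$. On $\Omega_s$, with $t_0\le s\le t$, we have $\eta_t=1$ and $R-\tau_1\ge\varepsilon\log(t/s)$, so that $\log^m(et/s)\lesssim u_t$.

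\emph{Type IV.} Cover $\mathcal B_2$ by finitely many sets $\mathcal B_{1/2}h_i$. For $r\ge1$ we have $\mathcal B_{r+1}\subset\mathcal B_{r-1/2}\mathcal B_2\subset\bigcup_i\mathcal B_rh_i$, and hence $V(r+1)\le C_2V(r)$. Let $t_0=1+V(1)$, and let $r_t$ be the least positive integer such that $V(r_t)\ge t$. Then $V(r_t)\le C_2t$, and $t\le C_2^{\,r_t-r_s+1}s$ for $t_0\le s\le t$. Fix $0\le\eta\in C_c^\infty(\mathcal B_1)$ with integral one, and set
$$
u_t=\pi(\eta)(r_t+2-|\cdot|)_+,\qquad\Omega_t=\mathcal B_{r_t}.
$$
This function is supported in $\mathcal B_{r_t+4}$, and $|\nabla^mu_t|\lesssim1$ by Lemma \ref{L:smooth}(ii). On $\Omega_s$ we have $\log(et/s)\lesssim r_t-r_s+1\le u_t$.
\end{proof}

To pass to general spaces, we associate with $f\in\mathcal S$, written as in \eqref{step}, the non-increasing function
$$
\K f(s)=\sum_ic_i\,\kappa(s,t_i)\chi_{(0,t_i)}(s),
$$
and we set
$$
\mathcal N(v)=\sup\Big\{\int_0^\infty v^*\K f:\ f\in\mathcal S,\ \|f\|_X\le1\Big\}.
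$$
The next lemma is a variant of the duality principle for level functions; see \cite{Si}.

\begin{lemma}\label{L:level}
One has $\mathcal N(v)\le\|\psi_v'\|_{X'}\le2\mathcal N(v)$. If these quantities are finite and $v\ne0$, then $\psi_v\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $v\ne0$, and observe that $\int v^*\K f=\sum_ic_i\Phi_v(t_i)$. Suppose that $\psi_v$ is finite. The function $\Phi_v$ is non-decreasing and tends to $0$ at $0$, and $\Phi_v(t)\le\Phi_v(\delta)+t\psi_v(\delta)/\delta$ for every $\delta>0$. Hence $\psi_v(0+)=0$ and $\psi_v\in\mathcal C$. Moreover, $\sum_ic_i\Phi_v(t_i)\le\int f\psi_v'$, which proves the first inequality.

Suppose next that $\mathcal N(v)<\infty$, and let $\Psi(t)=t\sup_{r\ge t}\Phi_v(r)/r$. For any $r_i\ge t_i$, the function $\tilde f=\sum_ic_i\frac{t_i}{r_i}\chi_{(0,r_i)}$ satisfies $\tilde f^{**}\le f^{**}$. Thus $\sum_ic_i\frac{t_i}{r_i}\Phi_v(r_i)\le\mathcal N(v)\|f\|_X$, and hence $\sum_ic_i\Psi(t_i)\le\mathcal N(v)\|f\|_X$. The function $\Psi(t)=\sup_{r>0}\Phi_v(r)\min\{1,t/r\}$ is non-decreasing, and $\Psi(t)/t$ is non-increasing. Therefore $\psi_v\le2\Psi$, and $\int f\psi_v'\le2\mathcal N(v)\|f\|_X$ for $f\in\mathcal S$. Since $\psi_v'$ is non-increasing, the second inequality follows.
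\end{proof}

\begin{proposition}\label{P:kernel}
Inequality \eqref{XY} holds if and only if
\begin{equation}\label{KXY}
\|\K f\|_Y\lesssim\|f\|_X\qquad\text{for } f\in\mathcal S,
\end{equation}
that is, if and only if $\mathcal N(v)\lesssim\|v\|_{Y'}$ for all $v$.
\end{proposition}

\begin{proof}
The last two conditions are equivalent by duality. Assume that they hold. Given $v\ne0$ with $\|v\|_{Y'}\le1$, apply Theorem \ref{T:lor} with $\phi(t)=\int_0^tv^*$ and $\psi=\psi_v$. By Lemma \ref{L:level},
$$
\int_0^\infty u^*v^*\lesssim\int_0^\infty|\nabla^mu|^*\psi_v'\le2\mathcal N(v)\|\nabla^mu\|_X\lesssim\|\nabla^mu\|_X .
$$
Taking the supremum over $v$ yields \eqref{XY}.

Conversely, assume \eqref{XY}, and let $f$ be as in \eqref{step}. On splitting the sum, we may suppose that either all $t_i<t_0$ or all $t_i\ge t_0$. Set $u=\sum_ic_iu_{t_i}$, with $u_t$ as in Proposition \ref{P:trial}. Then
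$$
\int_0^s|\nabla^mu|^*\lesssim\sum_ic_i\min\{s,t_i\}=\int_0^sf\qquad\text{for } s>0,
$$
so that $\|\nabla^mu\|_X\lesssim\|f\|_X$. Furthermore, $\K f(s)\lesssim u$ on $\Omega_s$. When $s<t_0\le t_i$, the set $\Omega_s$ is to be replaced here with $\Omega_{t_0}$, which is legitimate since $\kappa(s,t_i)\lesssim\kappa(t_0,t_i)$. It follows that $\K f(s)\lesssim u^*(cs)$ for some $c>0$ and all $s>0$. Inequality \eqref{KXY} is now a consequence of \eqref{XY} and of the boundedness of dilations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opt}]
Since $\kappa(1,t)\simeq1+\int_1^t\omega$ for $t\ge1$,
$$
\int_1^\infty f\omega\lesssim\int_0^1\K f\lesssim\int_0^1f+\int_1^\infty f\omega\qquad\text{for } f\in\mathcal S .
$$
Thus $\mathcal N(\chi_{(0,1)})$ is finite if and only if
\begin{equation}\label{cond2}
\int_1^\infty f\omega\lesssim\|f\|_X\qquad\text{for } f\in\mathcal S .
\end{equation}
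Clearly, \eqref{cond} implies \eqref{cond2}. Conversely, \eqref{cond2} gives $\int_1^t\omega\lesssim t$, which forces $m\le D_m$ for type I. For all types, the function $\omega(\max\{s,1\})$ is then equivalent to a bounded non-increasing function, and \eqref{cond2} shows that it belongs to $X'$. Hence \eqref{cond} and \eqref{cond2} are equivalent.

If \eqref{XY} holds for some $Y$, then $\mathcal N(\chi_{(0,1)})<\infty$ by Proposition \ref{P:kernel}, and \eqref{cond} follows. Now assume \eqref{cond}. The functional $\mathcal N$ is a supremum of Lorentz norms and is finite at $\chi_{(0,1)}$. It is therefore a rearrangement-invariant function norm. Let $X^m_{\opt}$ be its associate space. Then \eqref{optnorm} holds by Lemma \ref{L:level}. By Proposition \ref{P:kernel}, inequality \eqref{XY} is equivalent to $Y'\to(X^m_{\opt})'$, and hence to $X^m_{\opt}\to Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:infty}]
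For $f\in\mathcal S$,
$$
\|\K f\|_{L^\infty}=\sum_ic_i\kappa(0+,t_i)\simeq\int_0^1f(s)s^{-1+\frac md}\,ds+\int_1^\infty f\omega .
$$
The function $s^{-1+m/d}\chi_{(0,1)}(s)$ is non-increasing if $m\le d$, and bounded otherwise. Hence the first integral is $\lesssim\|f\|_X$ for all $f\in\mathcal S$ if and only if this function belongs to $X'$. We conclude by Proposition \ref{P:kernel} and the equivalence of \eqref{cond} and \eqref{cond2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:red}]
Let $\mathcal Hf$ be the sum of the two functions whose norms appear on the left-hand sides of \eqref{red1} and \eqref{red2}. For $1\le s<t$, the value $T\chi_{(0,t)}(s)$ equals
$$
\frac{D_m}m\big(t^{\frac m{D_m}}-s^{\frac m{D_m}}\big),\qquad\log^m(et),\qquad\frac1m\log^m\frac ts,\qquad\log\frac ts,
$$
according to the type. Hence $\mathcal H\chi_{(0,t)}\lesssim\K\chi_{(0,t)}\lesssim\mathcal H\chi_{(0,et)}$ for all $t>0$. In the second inequality, one uses the local part of $\mathcal H$ if $t\le e^{-1/2}$, and $T$ otherwise. By linearity,
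$$
\mathcal Hf\lesssim\K f\lesssim\mathcal H\big(f(\cdot/e)\big)\qquad\text{for } f\in\mathcal S .
$$
Thus \eqref{KXY} is equivalent to the validity of \eqref{red1} and \eqref{red2} on $\mathcal S$. By monotone convergence and the Fatou property, these inequalities extend to all non-increasing functions. Proposition \ref{P:kernel} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T:pq} and \ref{T:Lp}}

Both proofs rely on Proposition \ref{P:kernel} and on two elementary estimates. First, for every $\varepsilon>0$,
\begin{equation}\label{e1}
\kappa(t,t)\le\kappa(s,t)\lesssim\kappa(t,t)(t/s)^\varepsilon\qquad\text{for } 0<s\le t .
\end{equation}
Second, if $\gamma>0$ and $f$ is as in \eqref{step}, then
\begin{equation}\label{e2}
\sum_{t_i>s}c_i(t_i/s)^\gamma\lesssim\int_{1/2}^\infty f(rs)\,r^{\gamma-1}\,dr\qquad\text{for } s>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:pq}]
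The conditions in the statement amount to $\kappa(t,t)\lesssim t^\beta$ for $t>0$. Their necessity follows on choosing $f=\chi_{(0,t)}$ in \eqref{KXY}. Conversely, suppose that they hold, so that $q\ge p$. Fix $\varepsilon\in(0,\frac1q)$. By \eqref{e1} and \eqref{e2},
$$
\K f(s)\lesssim\int_{1/2}^\infty s^\beta f(rs)\,r^{\beta+\varepsilon-1}\,dr .
$$
Since $f$ is non-increasing and $q\ge p$,
$$
\|s^\beta f(rs)\|_{L^q(ds)}=r^{-\frac1p}\|s^\beta f(s)\|_{L^q}\lesssim r^{-\frac1p}\|f\|_{L^p}.
$$
As $\beta+\varepsilon<\frac1p$, Minkowski's inequality yields \eqref{KXY} with $X=L^p$ and $Y=L^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lp}]
We have $w(s)=1/\kappa(s,s)$. This function is non-increasing and belongs to $L^p(0,1)$, so that $\|u^*w\|_{L^p}$ is a rearrangement-invariant norm. By \eqref{e1} and the assumptions on $p$, there is $\gamma\in(0,\frac1p)$ such that $w(s)\kappa(s,t)\lesssim(t/s)^\gamma$ for $s\le t$. Inequality \eqref{e2} and Minkowski's inequality give
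$$
\|w\,\K f\|_{L^p}\lesssim\|f\|_{L^p}\int_{1/2}^\infty r^{\gamma-1-\frac1p}\,dr\lesssim\|f\|_{L^p}\qquad\text{for } f\in\mathcal S .
$$
Hence the space in the statement is a target in \eqref{XY}.

Let $Y(G)$ be any other target. Since $\K f\ge f/w$, inequality \eqref{KXY} implies that $\|f/w\|_Y\lesssim\|f\|_{L^p}$ for $f\in\mathcal S$, and hence for every non-increasing $f$. The choice $f=u^*w$ gives $\|u\|_Y\lesssim\|u^*w\|_{L^p}$, which proves the optimality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPS} A. Alberico, A. Cianchi, L. Pick and L. Slav\'ikov\'a, \emph{Sharp Sobolev type embeddings on the entire Euclidean space}, Commun. Pure Appl. Anal. \textbf{17} (2018), 2011--2037.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators}, Academic Press, Boston, 1988.

\bibitem{BPTV} T. Bruno, M. M. Peloso, A. Tabacco and M. Vallarino, \emph{Sobolev spaces on Lie groups: embedding theorems and algebra properties}, J. Funct. Anal. \textbf{276} (2019), 3014--3050.

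\bibitem{CPS} A. Cianchi, L. Pick and L. Slav\'ikov\'a, \emph{Higher-order Sobolev embeddings and isoperimetric inequalities}, Adv. Math. \textbf{273} (2015), 568--650.

\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications. Part I}, Cambridge University Press, Cambridge, 1990.

\bibitem{CSC} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{Du} N. Dungey, \emph{Higher order operators and Gaussian bounds on Lie groups of polynomial growth}, J. Operator Theory \textbf{46} (2001), 45--61.

\bibitem{ER} A. F. M. ter Elst and D. W. Robinson, \emph{On anomalous asymptotics of heat kernels}, in: Evolution equations and their applications in physical and life sciences, Dekker, New York, 2001.

\bibitem{ERS} A. F. M. ter Elst, D. W. Robinson and A. Sikora, \emph{Riesz transforms and Lie groups of polynomial growth}, J. Funct. Anal. \textbf{162} (1999), 14--51.

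\bibitem{Fr} M. Franc\r{u}, \emph{Higher-order Sobolev-type embeddings on Carnot--Carath\'eodory spaces}, Math. Nachr. \textbf{290} (2017), 1033--1052.

\bibitem{Gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{KP} R. Kerman and L. Pick, \emph{Optimal Sobolev imbeddings}, Forum Math. \textbf{18} (2006), 535--570.

\bibitem{Ko} V. I. Kolyada, \emph{On an embedding of Sobolev spaces}, Math. Notes \textbf{54} (1993), 908--922.

\bibitem{Kr} A. J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem{LRS} K. Le\'snik, T. Roskovec and F. Soudsk\'y, \emph{Gagliardo--Nirenberg inequality via a new pointwise estimate}, arXiv:2403.07096.

\bibitem{Lo} V. Losert, \emph{On the structure of groups with polynomial growth III}, J. Algebra \textbf{554} (2020), 1--40; arXiv:2002.09197.

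\bibitem{MM} J. Mart\'in and M. Milman, \emph{A note on Coulhon type inequalities}, arXiv:1206.1584.

\bibitem{Ma} V. G. Maz'ya, \emph{Sobolev spaces, with applications to elliptic partial differential equations}, Springer, Berlin, 2011.

\bibitem{Mi1} Z. Mihula, \emph{Embeddings of homogeneous Sobolev spaces on the entire space}, arXiv:1908.03384.

\bibitem{Mi2} Z. Mihula, \emph{Optimal Sobolev inequalities in the hyperbolic space}, arXiv:2305.06797.

\bibitem{Pa} A. L. T. Paterson, \emph{Amenability}, American Mathematical Society, Providence, 1988.

\bibitem{Pi} C. Pittet, \emph{The isoperimetric profile of homogeneous Riemannian manifolds}, J. Differential Geom. \textbf{54} (2000), 255--302.

\bibitem{Si} G. Sinnamon, \emph{The level function in rearrangement invariant spaces}, Publ. Mat. \textbf{45} (2001), 175--198.

\bibitem{Te} R. Tessera, \emph{Isoperimetric profile and random walks on locally compact solvable groups}, Rev. Mat. Iberoam. \textbf{29} (2013), 715--737.

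\bibitem{TT} R. Tessera and M. Tointon, \emph{Balls in groups: volume, structure and growth}, arXiv:2403.02485.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, Cambridge, 1992.

\end{thebibliography}

\end{document}
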